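\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Retr}{\mathrm{Retr}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
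\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}

\title{Coherence and Hensel's Lemma for Higher Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the higher idempotents of Gaiotto and Johnson-Freyd are automatically coherent. Every $n$-idempotent in the homotopy $(n+1,n)$-category of an $(\infty,n)$-category lifts, and the space of lifts is simply connected. It follows that an $(\infty,n)$-category is Cauchy complete if and only if its homotopy $(n+1,n)$-category is, and this bound is optimal. We also show that the walking $n$-idempotent is a retract of an explicit finite $(\infty,n)$-category.

From this we deduce a \emph{Hensel lemma in every categorical dimension}. The higher categories $n\Vect_R$ have the same objects, up to equivalence, over a connective ring spectrum $R$ as over $\pi_0R$, and over a henselian pair as over its quotient. In particular, separable higher categories over a perfect field of positive characteristic lift uniquely to the Witt vectors. This is the analog in all dimensions of the lifting theorem of Etingof, Nikshych, and Ostrik for fusion categories.
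\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Splitting idempotents changes an ordinary category very little. Its higher analog, introduced by Gaiotto and Johnson-Freyd \cite{GJF} under the name \emph{condensation} and constructed for $(\infty,n)$-categories by Reutter and Zetto \cite{RZ}, does much more. Starting from a field, it produces vector spaces, separable algebras, and then the higher fusion categories used to describe topological phases of matter. An $n$-idempotent involves infinitely many coherence data, most of them non-invertible, and this makes it hard to construct or deform one. In this paper we solve the lifting problem for $n$-idempotents, for every $n$. There are three theorems, and we first recall what was known about each.

\begin{enumerate}
\item[(A)] An idempotent in the homotopy category of an $(\infty,1)$-category need not lift to a coherent idempotent \cite{FH}. Lurie showed that one further coherence suffices \cite[\S4.4.5]{HTT}, \cite[Warning 1.2.4.8]{HA}; see also \cite{Shu}. In the next dimension, Ramzi \cite{Ram} showed that separable algebras lift from the homotopy category of an \emph{additive} symmetric monoidal $\infty$-category. We know of no earlier result of this kind for $n\geq3$.
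\item[(B)] The walking $n$-idempotent has been defined in two ways: as a full subcategory $\Idem_n$ of the walking $n$-retraction, and as freely generated by a sequence of ``commuting condensation cubes''. Both are due to \cite{GJF}, whose arguments are offered as sketches; see \cite[\S5.4]{RZ}, where the first is adopted. For $n=1$, Lurie's theorem shows that it is a compact object.
\item[(C)] Projective modules lift uniquely along a henselian pair, as do Brauer classes \cite{Str}. Semisimple cosemisimple Hopf algebras \cite{EG} and fusion categories of nonzero global dimension \cite[\S9]{ENO} lift uniquely from characteristic $p$ to the Witt vectors. The last two results rest on vanishing theorems for cohomology theories tailored to the structure in question. Etingof \cite{Eti} has asked for a general theorem on the existence and faithfulness of such lifts.
\end{enumerate}

Write $h_mC$ for the homotopy $(m,n)$-category of an $(\infty,n)$-category $C$. Call $C$ \emph{Karoubian} if higher idempotents split in it at every level, and write $\Kar C$ for its Karoubian reflection. By \cite{RZ}, being Karoubian is the same as being Cauchy complete at every level.

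\begin{thma}[see Theorem \ref{thm:main}, Corollary \ref{cor:trunc}, and Remark \ref{rmk:sharp}]
Let $C$ be an $(\infty,n)$-category. Every $n$-idempotent in $h_{n+1}C$ lifts to $C$, and the space of lifts is simply connected. Moreover:
\begin{enumerate}
\item $\Kar(h_mC)\simeq h_m\Kar C$ for $m\geq n+1$;
\item $C$ is Karoubian if and only if $h_{n+1}C$ is Karoubian.
\end{enumerate}
For every $n\geq1$, both (1) and (2) become false if $n+1$ is replaced by $n$.
\end{thma}

Let $\Idem_n^{(k)}$ be the $(\infty,n)$-category freely generated by the condensation cubes of dimension at most $k$ (Definition \ref{def:cubes}). The first three cubes are an endomorphism $e$, a higher retraction from $e^2$ to $e$, and a square expressing its associativity.

\begin{thmb}[see Proposition \ref{prop:cells} and Theorem \ref{thm:compact}]
We have $\Idem_n\simeq\varinjlim_k\Idem_n^{(k)}$, and the functor $\Idem_n^{(n+1)}\to\Idem_n$ has a section. In particular, $\Idem_n$ is a compact $(\infty,n)$-category.
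\end{thmb}

For a connective $\mathbb E_\infty$-ring $R$ (for instance an ordinary commutative ring), let $\Free_R$ be the symmetric monoidal $\infty$-category of finitely generated free $R$-modules. For $n\geq1$ put
\[ n\Vect_R=\Kar(B^{n-1}\Free_R).\]

\begin{thmc}[see Theorem \ref{thm:hensel}]
Let $R$ be a connective $\mathbb E_\infty$-ring, and let $I\subseteq\pi_0R$ be an ideal such that $(\pi_0R,I)$ is a henselian pair. Then
\[ n\Vect_R\longrightarrow n\Vect_{\pi_0R/I}\]
is bijective on equivalence classes of objects, and more generally on equivalence classes of $j$-cells with given boundary for each $j<n$. It is surjective on $n$-cells with given boundary, and it reflects invertibility.
\end{thmc}

\subsection*{Separable higher categories}
Let $\mathbf k$ be a field. The objects of $2\Vect_{\mathbf k}$ are the separable algebras, up to Morita equivalence \cite[Theorem 4.15]{RZ}. Kong and Zheng \cite{KZ1,KZ2} define a \emph{separable $n$-category} over $\mathbf k$ to be an object of $(n+1)\Vect_{\mathbf k}$. An identification of these objects with Morita classes of separable multifusion $(n-1)$-categories is announced in \cite{RZ}; our proofs do not use it.

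If $\mathbf k$ is perfect of characteristic $p$, Theorem C says that every separable $n$-category over $\mathbf k$ has a lift to $W(\mathbf k)$, unique up to equivalence, and even a lift to the spherical Witt vectors. Functors between separable $n$-categories lift as well. This is a general existence and uniqueness theorem of the kind sought in \cite{Eti}, with separability understood in the above sense. We do not address the other half of that question, namely whether lifts which become equivalent over the fraction field were equivalent already.

\subsection*{Outline of Proofs}
The walking $n$-retraction $\Retr_n$ has finitely many cells, so it is easy to lift $n$-retractions along a highly surjective functor $p$. In a Karoubian $(\infty,n)$-category, $n$-idempotents and $n$-retractions are the same thing. This suggests replacing $p$ by $\Kar p$. However, to know that $\Kar p$ is essentially surjective we would already need to lift $n$-idempotents.

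We avoid this circle by proving uniqueness before existence. Induction on $n$ shows that $\Kar p$ is highly surjective \emph{on hom-categories}. That is enough to show that each space of lifts is either empty or highly connected. The obstruction to lifting through a stage of the Postnikov tower is a $k$-invariant \cite{HNP}, and this is itself a lift along a highly surjective functor. The zero section gives a second lift. By uniqueness the two agree, so the obstruction vanishes. This proves Theorem A.

For Theorem B, we compute $\Idem_n$ in a strict model, where its cell structure can be read off from unique factorization in a free monoid. The inclusion of the first cubes is highly surjective, and the lifting theorem supplies a section. For Theorem C, we deloop a square-zero extension twice, which brings it within range of the lifting theorem. We reach complete rings by taking limits, and henselian pairs by using the compactness in Theorem B.

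\subsection*{Outline of Paper}
Section \ref{sec:retr} recalls higher retracts and states the results that we use from \cite{RZ}. Section \ref{sec:surj} contains the facts that we need about surjective functors. Theorems A, B, and C are proved in Sections \ref{sec:lifts}, \ref{sec:cells}, and \ref{sec:hensel} respectively.

\subsection{Notation and Conventions}
From now on, \emph{$n$-category} means $(\infty,n)$-category, and a $0$-category is a space. We regard $n$-categories as univalent $\infty$-categories enriched in $(n-1)$-categories \cite{GH}. They form an $\infty$-category $\Cat_n$, with mapping spaces $\Map(C,D)$. We write $C(x,y)$ for a hom-category and $C^\simeq$ for the space of objects. A property holds \emph{locally} if it holds on all hom-categories.

The \emph{top homs} of an $n$-category are its $n$-fold iterated homs, which are spaces. A functor is an \emph{equivalence on top} if it induces equivalences on these; for $n=0$ this means that it is an equivalence. For $m\geq n$, the $n$-category $h_mC$ is obtained by applying $\tau_{\leq m-n}$ to the top homs. A $j$-connected space is nonempty for every $j\geq-1$.

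The suspension $\sigma A$ has objects $0,1$ and one nontrivial hom-category $(\sigma A)(0,1)=A$. The globes are $\G_j=\sigma^j(\ast)$, with boundaries $\partial\G_j=\sigma^j(\emptyset)$. These are compact objects of $\Cat_n$ for $j\leq n$.

\section{Higher retracts and higher idempotents}\label{sec:retr}

In this section we recall the definitions of \cite{GJF} in the form given to them in \cite{RZ}. We then show that higher retractions pass to hom-categories (Lemma \ref{lem:local}). This is what drives the induction in Section \ref{sec:lifts}.

\begin{Def}\label{def:retr}
Let $\Gamma$ be the free category on two arrows $r:a\to b$ and $s:b\to a$. Given an $(n-1)$-category $T$ with marked objects $x,y$, let
\[\Phi(T)=\Gamma\amalg_{\sigma\{x,y\}}\sigma T,\]
where $\sigma\{x,y\}\to\Gamma$ sends the arrows $x$ and $y$ to $rs$ and $\id_b$. This is an $n$-category with marked objects $a,b$. Let $\Retr_n=\Phi^n(\ast)$, and let $\Idem_n\subseteq\Retr_n$ be the full subcategory on $a$. In particular $\Idem_0=\Retr_0=\ast$.

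An \emph{$n$-retraction} from $c$ to $d$ in $C$ is a functor $\Retr_n\to C$ sending $a,b$ to $c,d$. If there is one, then $d$ is an \emph{$n$-retract} of $c$. An \emph{$n$-idempotent} is a functor $\Idem_n\to C$, and a \emph{splitting} of it is an extension to $\Retr_n$. Every space is \emph{Karoubian}. For $n\geq1$, an $n$-category is \emph{Karoubian} if it is locally Karoubian and all of its $n$-idempotents split.
\end{Def}

Thus a $0$-retraction is an equivalence. An $n$-retraction consists of arrows $r:c\to d$ and $s:d\to c$ together with an $(n-1)$-retraction from $rs$ to $\id_d$.

\begin{thm}[\cite{RZ}]\label{thm:rz}
Let $n\geq1$.
\begin{enumerate}
\item The Karoubian $n$-categories form a reflective full subcategory of $\Cat_n$. We write $\eta:C\to\Kar C$ for the unit.
\item If $D$ is locally Karoubian, then $\Map(\Retr_n,D)\to\Map(\Idem_n,D)$ is an inclusion of path components. Hence it is an equivalence if $D$ is Karoubian.
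\item The unit induces equivalences $\Kar(C(c,c'))\simeq(\Kar C)(\eta c,\eta c')$, and every object of $\Kar C$ is an $n$-retract of some $\eta c$.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Theorem B]{RZ} and the discussion surrounding it. The reflection is formed by completing the hom-categories and then passing, along the Yoneda embedding, to the atomic presheaves. These are the $n$-retracts of representables by \cite[Theorem 5.21]{RZ}, which gives (3). Note that by (3), the functor $\eta$ is an equivalence on top.

\begin{notation}
Let $\calA_n$ be the $(n+1)$-category of functors from $\G_1$ to the $(n+1)$-category of $n$-categories. Its objects are functors $u:N\to N'$ of $n$-categories, and its arrows are commutative squares. For $n\geq1$ and $x,y\in N$, we write $u_{x,y}\in\calA_{n-1}$ for the induced functor $N(x,y)\to N'(ux,uy)$.
\end{notation}

\begin{lem}\label{lem:local}
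Let $u:N\to N'$ be a functor of $n$-categories, with $n\geq1$, and let $x,y\in N$.
\begin{enumerate}
\item If $x$ is an $n$-retract of $x_0$, then $u_{x,y}$ is an $n$-retract of $u_{x_0,y}$, and $u_{y,x}$ is an $n$-retract of $u_{y,x_0}$.
\item If $u$ is an $(n+1)$-retract of $v$ in $\calA_n$, then $u_{x,y}$ is an $n$-retract of some $v_{x',y'}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Composition makes $u_{y,-}$ and $u_{-,y}$ into functors from $N$ and $N^{\mathrm{op}}$ to $\calA_{n-1}$, where $\mathrm{op}$ reverses $1$-cells only. An $n$-retraction in $N$ is also one in $N^{\mathrm{op}}$, with $r$ and $s$ exchanged.

(2) We are given arrows $r:v\to u$ and $s:u\to v$, $2$-cells $\rho:rs\Rightarrow\id_u$ and $\gamma:\id_u\Rightarrow rs$, and an $(n-1)$-retraction from $\rho\gamma$ to the identity. Define arrows of $\calA_{n-1}$ by
\[ s':u_{x,y}\to v_{sx,sy},\quad t\mapsto s(t),\qquad\qquad r':v_{sx,sy}\to u_{x,y},\quad t\mapsto\rho_y\circ r(t)\circ\gamma_x.\]
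Naturality of $\gamma$ gives
\[ r's'(t)=\rho_y\circ rs(t)\circ\gamma_x\simeq\rho_y\gamma_y\circ t.\]
This is an equivalence of arrows of $\calA_{n-1}$, because $\gamma$ is a $2$-cell of $\calA_n$. Evaluating the given $(n-1)$-retraction at $y$ yields one from $\rho_y\gamma_y$ to $\id_y$ in $N(y,y)$. Its image under the postcomposition functor $N(y,y)\to\calA_{n-1}(u_{x,y},u_{x,y})$ is an $(n-1)$-retraction from $r's'$ to the identity.
\end{proof}

\section{Some generalities on surjective functors}\label{sec:surj}

This section does not involve idempotents. We introduce the functors along which we shall lift, and show that retractions lift along them (Lemma \ref{lem:retr}). We then recall $k$-invariants, for use in Lemma \ref{lem:exist}, and prove an estimate for pushout-products, for use in Theorem \ref{thm:compact}.

\subsection{Reductions}

\begin{Def}
Every functor is \emph{$(-1)$-surjective}. For $k\geq0$, a functor is \emph{$k$-surjective} if it is essentially surjective and locally $(k-1)$-surjective. Here the homs of a space are its path spaces, so a map of spaces is $k$-surjective if and only if its fibers are $(k-1)$-connected.

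A functor of $n$-categories is a \emph{reduction} if it is $n$-surjective and, when $n\geq1$, reflects invertibility of $n$-cells.
\end{Def}

\begin{obs}\label{obs:red}
The $k$-surjective functors are closed under composition and base change. For $m\geq n$, the functor $C\to h_mC$ is $(m+1)$-surjective, and $h_m$ inverts every $(m+1)$-surjective functor. In particular, an $(n+1)$-surjective functor of $n$-categories is a reduction.

A reduction is locally a reduction. Reductions are characterized by the existence of lifts against $\partial\G_j\to\G_j$ for $j\leq n$ and, when $n\geq1$, against $\G_n\to\G_{n-1}$. These are maps between compact objects. So reductions are closed under composition, base change, and filtered colimits. Moreover, if $\cdots\to C_1\to C_0$ is a tower of reductions, then $\varprojlim C_i\to C_0$ is a reduction.
\end{obs}

\begin{lem}\label{lem:red}
The following hold for functors of $n$-categories.
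\begin{enumerate}
\item A reduction $p:C\to D$ reflects invertibility of cells of every positive dimension. If $n\geq1$, every equivalence $pc\simeq pc'$ lifts to an equivalence $c\simeq c'$. If the reduction $p$ is $k$-surjective, then so is $C^\simeq\to D^\simeq$.
\item Suppose that in the square
\[\begin{tikzcd} C\ar[r,"f"]\ar[d,"p"']&C'\ar[d,"p'"]\\ D\ar[r,"g"]&D'\end{tikzcd}\]
$p$ and $p'$ are reductions, and $f$ and $g$ are equivalences on top. Then the square is a pullback.
\item If $q:K\to C$ is $k$-surjective with $k\geq n+1$, then any section $z$ of $q$ is a $(k-1)$-surjective reduction.
\end{enumerate}
\end{lem}
\begin{proof}
We induct on $n$. For $n=0$, (1) and (2) are trivial, and (3) holds because the fibers of $z$ are path spaces in the fibers of $q$. Let $n\geq1$.

(1) Cells of dimension at least $2$ are covered by induction. Suppose that $t$ is an arrow with $pt$ invertible. If $n=1$, then $t$ is invertible by definition. If $n\geq2$, lift the inverse of $pt$ to an arrow $t'$. By induction, the equivalences $p(t't)\simeq\id$ and $p(tt')\simeq\id$ lift, so $t$ is invertible. It follows that any lift of an equivalence $pc\simeq pc'$ is an equivalence. It also follows that the space of paths from $c$ to $c'$ in $C^\simeq$ is the preimage in $C(c,c')^\simeq$ of the corresponding space for $D$. This gives the last claim by induction.

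(2) The functor $C\to D\times_{D'}C'$ is fully faithful by induction. Given an object $(d,c',gd\simeq p'c')$ of its target, lift $d$ to some $c\in C$. By (1), the resulting equivalence $p'fc\simeq p'c'$ lifts to $fc\simeq c'$. So the functor is essentially surjective.

(3) Each $x\in K$ has the same image as $zqx$, so $x\simeq zqx$ by (1). The functor $z$ is locally $(k-2)$-surjective by induction. It reflects invertibility because $qz\simeq\id$.
\end{proof}

\begin{lem}\label{lem:retr}
Let $p:C\to D$ be a $k$-surjective reduction of $n$-categories, with $k\geq n\geq1$. Then the maps
\[\Map(\Retr_n,C)\to\Map(\Retr_n,D),\qquad \Map(\Retr_n,C)\to\Map(\Retr_n,D)\times_{D^\simeq}C^\simeq\]
have $(k-n-1)$-connected fibers. The fiber product is formed using evaluation at $b$.
\end{lem}
\begin{proof}
For $j\leq n$, the space of solutions to a lifting problem of $\partial\G_j\to\G_j$ against $p$ is a fiber of the map on spaces of objects of certain $j$-fold homs. By Lemma \ref{lem:red}(1), it is $(k-j-1)$-connected. Now $Q=\Phi^{n-1}(\Gamma)$ is built from the objects $a,b$ by attaching two cells in each of the dimensions $1,\dots,n$. So the lemma holds with $Q$ in place of $\Retr_n$.

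Let $\Gamma'$ be obtained from $\Gamma$ by inverting $rs$. Then $Q'=\Phi^{n-1}(\Gamma')$ is obtained from $Q$ by inverting one $n$-cell. As $p$ reflects invertibility, the two maps for $Q'$ are base changes of those for $Q$. So the lemma holds for $Q'$.

A functor out of $\Gamma'$ consists of $r$, $s$, an automorphism $w$ of the image of $b$, and an equivalence $rs\simeq w$. Replacing $r$ by $w^{-1}r$ identifies these data with a $1$-retraction together with an automorphism $w$. Thus $\Gamma'\simeq\Retr_1\amalg_{\{b\}}S^1$, which has $\Retr_1$ as a retract under $\{a,b\}$. Applying $\Phi^{n-1}$, we find that $\Retr_n$ is a retract of $Q'$ under $\{a,b\}$. The lemma follows.
\end{proof}

\subsection{Postnikov towers}

For a space $X$ and $i\geq2$, let $q:K_iX\to\tau_{\leq1}X$ be the twisted Eilenberg--Mac Lane space with fibers $K(\pi_i(X,x),i+1)$, and let $z$ be its zero section. The $k$-invariant $\kappa:\tau_{\leq i-1}X\to K_iX$ exhibits $\tau_{\leq i}X$ as the pullback of $z$ along $\kappa$. These data are natural in $X$, and all the functors involved preserve finite products. So they may be applied to the top homs of an $n$-category. This construction and the following fact are due to Harpaz, Nuiten, and Prasma.

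\begin{fact}[\cite{HNP}]\label{fact:post}
Let $C$ be an $n$-category. Then $C\simeq\varprojlim_mh_mC$, and for each $i\geq2$ there is a pullback square
\[\begin{tikzcd} h_{n+i}C\ar[r]\ar[d]&h_{n+1}C\ar[d,"z"]\\ h_{n+i-1}C\ar[r,"\kappa"]&K_iC\end{tikzcd}\]
in which $z$ is a section of an $(n+i+1)$-surjective functor $q:K_iC\to h_{n+1}C$.
\end{fact}

This form of the statement can be checked directly. By construction $q$ is $(n-1)$-surjective, and on top homs it has $i$-connected fibers. So $q$ is $(n+i+1)$-surjective, and $z$ is a reduction by Lemma \ref{lem:red}(3). The comparison from $h_{n+i}C$ to the pullback is then a functor between reductions over $h_{n+i-1}C$. It is an equivalence on top, so it is an equivalence by Lemma \ref{lem:red}(2). The same argument over $h_nC$ applies to $C\to\varprojlim_mh_mC$.

\subsection{Pushout-products}

We use two known facts. First, the $k$-surjective functors form the left class of a factorization system on $\Cat_n$, whose right class consists of the functors inducing equivalences on all $(k+1)$-fold homs \cite[Theorem 5.3.7]{LMRSW}. (The index there is one less than ours.) In particular, $k$-surjective functors are closed under cobase change and transfinite composition. Second, there is a natural equivalence \cite[\S4]{Rez}
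\begin{equation}\label{eq:prod}
\sigma A\times\sigma B\simeq(\sigma A\vee\sigma B)\amalg_{\sigma(A\times B)}(\sigma B\vee\sigma A),
\end{equation}
where $\vee$ glues the object $1$ of its first argument to the object $0$ of its second.

\begin{lem}\label{lem:pp}
If $u$ is $0$-surjective and $v$ is $k$-surjective, with $k\geq0$, then their pushout-product $u\mathbin{\square}v$ for the cartesian product is $(k+1)$-surjective.
\end{lem}
\begin{proof}
The inclusions $\Cat_n\subseteq\Cat_{n+1}$ preserve products and colimits, so we may assume that $n>k$. As $\Cat_n$ is cartesian closed, it suffices to treat generators of the two left classes. By the description of the right classes, we may take $u=\sigma(\emptyset\to A)$ and $v=\sigma w$, where $w:B\to B'$ is $(k-1)$-surjective. By \eqref{eq:prod}, $u\mathbin{\square}v$ is then the map
\[(\sigma A\vee\sigma B')\amalg_{\sigma(A\times B)}(\sigma B'\vee\sigma A)\longrightarrow(\sigma A\vee\sigma B')\amalg_{\sigma(A\times B')}(\sigma B'\vee\sigma A).\]
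This is a cobase change of the codiagonal of the $k$-surjective functor $\sigma(A\times w)$. The codiagonal has a $k$-surjective section, namely either coprojection.

Finally, a functor with a $k$-surjective section is $(k+1)$-surjective (cf.\ \cite[Proposition 3.15]{ORW}). This is clear for $k=-1$. For $k\geq0$, every object of its source lies in the image of the section, and we induct on $k$ by passing to homs.
\end{proof}

\section{Spaces of lifts}\label{sec:lifts}

In this section we prove Theorem A. We establish the following three statements together, by induction on $n$. Each is asserted for all $k\geq n+2$.
\begin{enumerate}
\item[$(\mathrm I_n)$] If $p:C\to D$ is a $k$-surjective functor of $n$-categories, then the fibers of
\[p_*:\Map(\Idem_n,C)\to\Map(\Idem_n,D)\]
are $(k-n-1)$-connected.
\item[$(\mathrm{II}_n)$] If $p$ is a $k$-surjective functor of $n$-categories, then so is $\Kar p$.
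\item[$(\mathrm{III}_n)$] If a functor between Karoubian $n$-categories is an $(n+1)$-retract in $\calA_n$ of a $k$-surjective functor, then it is $k$-surjective.
\end{enumerate}
The analog of $(\mathrm{III}_n)$ for equivalences is contained in \cite[Proposition E]{RZ}. \emph{In Lemmas \ref{lem:homs}--\ref{lem:image} we fix $n\geq1$ and $k\geq n+2$, and we assume $(\mathrm{II}_{n-1})$ and $(\mathrm{III}_{n-1})$.} Once Theorem \ref{thm:main} is proved, these lemmas hold unconditionally.

\begin{lem}\label{lem:homs}
Let $u:\Kar C\to E$ be a functor to a Karoubian $n$-category. If $u_{\eta c,\eta c'}$ is $(k-1)$-surjective for all $c,c'\in C$, then $u$ is locally $(k-1)$-surjective. In particular, if $p:C\to D$ is $k$-surjective, then $\Kar p$ is locally $(k-1)$-surjective.
\end{lem}
\begin{proof}
Let $x,y\in\Kar C$. By Theorem \ref{thm:rz}(3), they are $n$-retracts of objects $\eta c,\eta c'$. By Lemma \ref{lem:local}(1), $u_{x,\eta c'}$ is an $n$-retract of $u_{\eta c,\eta c'}$, and $u_{x,y}$ is an $n$-retract of $u_{x,\eta c'}$. These are functors between Karoubian $(n-1)$-categories, so two applications of $(\mathrm{III}_{n-1})$ give the first claim. For the second, $(\Kar p)_{\eta c,\eta c'}\simeq\Kar(p_{c,c'})$ is $(k-1)$-surjective by $(\mathrm{II}_{n-1})$.
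\end{proof}

We can now prove that lifts are unique.

\begin{lem}\label{lem:unique}
If $p:C\to D$ is $k$-surjective, then every nonempty fiber of $p_*$ is $(k-n-1)$-connected. In particular, two lifts of the same $n$-idempotent along $p$ are equivalent.
\end{lem}
\begin{proof}
Let $E\subseteq\Kar D$ be the full subcategory on the essential image of $\Kar p$. Then $\Kar C\to E$ is $k$-surjective by Lemma \ref{lem:homs}. As $p$ is essentially surjective, $\eta:D\to\Kar D$ lands in $E$. By Lemma \ref{lem:red}(2), we have $C\simeq D\times_E\Kar C$. So each fiber of $p_*$ is a fiber of the right-hand map in the square
\[\begin{tikzcd}\Map(\Retr_n,\Kar C)\ar[r,"\simeq"]\ar[d]&\Map(\Idem_n,\Kar C)\ar[d]\\ \Map(\Retr_n,E)\ar[r,hook]&\Map(\Idem_n,E).\end{tikzcd}\]
By Theorem \ref{thm:rz}(2), the top map is an equivalence. Since $E$ is locally Karoubian, the bottom map is an inclusion of components. Therefore each nonempty fiber of the right-hand map is a fiber of the left-hand map. It is $(k-n-1)$-connected by Lemma \ref{lem:retr}.
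\end{proof}

Existence follows by applying uniqueness to the $k$-invariants.

\begin{lem}\label{lem:exist}
If $p:C\to D$ is $(n+2)$-surjective, then every $n$-idempotent in $D$ lifts to $C$.
\end{lem}
\begin{proof}
First we treat $C\to h_{n+1}C$. Let $i\geq2$, and let $e$ be an $n$-idempotent in $h_{n+i-1}C$. In the notation of Fact \ref{fact:post}, both $\kappa e$ and $zq\kappa e$ are lifts of $q\kappa e$ along $q$. As $q$ is $(n+2)$-surjective, Lemma \ref{lem:unique} gives an equivalence $\kappa e\simeq z(q\kappa e)$. This determines a lift of $e$ to the pullback $h_{n+i}C$. Lifting one stage at a time, we see that every $n$-idempotent in $h_{n+1}C$ lifts to $\varprojlim_mh_mC\simeq C$.

In general, let $e$ be an $n$-idempotent in $D$. Since $h_{n+1}p$ is an equivalence, the image of $e$ in $h_{n+1}D\simeq h_{n+1}C$ lifts to an $n$-idempotent $e'$ in $C$. Then $pe'$ and $e$ are lifts of the same $n$-idempotent along the $(n+2)$-surjective functor $D\to h_{n+1}D$. By Lemma \ref{lem:unique}, $pe'\simeq e$.
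\end{proof}

\begin{lem}\label{lem:image}
Let $u:N\to N'$ be a locally $(n+1)$-surjective functor between Karoubian $n$-categories. Then the essential image of $u$ is closed under $n$-retracts.
\end{lem}
\begin{proof}
Let $E\subseteq N'$ be the full subcategory on the essential image, so that $N\to E$ is $(n+2)$-surjective. Let $F:\Retr_n\to N'$ be a functor with $F(a)\in E$. By Lemma \ref{lem:exist}, the restriction of $F$ to $\Idem_n$ lifts to $N$, where it has a splitting $G$. Now $uG$ and $F$ split the same $n$-idempotent. So $F(b)\simeq uG(b)$ by Theorem \ref{thm:rz}(2).
\end{proof}

\begin{thm}\label{thm:main}
The statements $(\mathrm I_n)$, $(\mathrm{II}_n)$, and $(\mathrm{III}_n)$ hold for every $n\geq0$.
\end{thm}
\begin{proof}
For $n=0$ the first two are tautologies, and the third says that maps of spaces with $(k-1)$-connected fibers are closed under retracts. Let $n\geq1$, and assume the statements for $n-1$. Lemmas \ref{lem:unique} and \ref{lem:exist} give $(\mathrm I_n)$.

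For $(\mathrm{II}_n)$, the functor $\Kar p$ is locally $(k-1)$-surjective by Lemma \ref{lem:homs}. Its essential image contains $\eta d$ for every $d\in D$. So it is essentially surjective by Lemma \ref{lem:image} and Theorem \ref{thm:rz}(3).

For $(\mathrm{III}_n)$, let $u:N\to N'$ be an $(n+1)$-retract of the $k$-surjective functor $v:M\to M'$, by means of $r:v\to u$ and $s:u\to v$. Then $u$ is locally $(k-1)$-surjective by Lemma \ref{lem:local}(2) and $(\mathrm{III}_{n-1})$. Let $y\in N'$, and choose $m\in M$ with $vm\simeq sy$. Evaluating the $n$-retraction from $rs$ to $\id_u$ at $y$ shows that $y$ is an $n$-retract of $rsy\simeq u(rm)$. By Lemma \ref{lem:image}, $y$ lies in the essential image of $u$.
\end{proof}

Applying $(\mathrm I_n)$ to $C\to h_{n+1}C$, with $k=n+2$, gives the first assertion of Theorem A. The remaining assertions are as follows.

\begin{cor}\label{cor:trunc}
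Let $C$ be an $n$-category and let $m\geq n+1$. Then $\Kar(h_mC)\simeq h_m\Kar C$, and $C$ is Karoubian if and only if $h_mC$ is.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:local}(2) repeatedly to identity functors. It shows that if a $j$-category $N$ is a $(j+1)$-retract of $M$, then each top hom of $N$ is a retract of a top hom of $M$. By Lemma \ref{lem:local}(1), Theorem \ref{thm:rz}(3), and induction on $n$, each top hom of $\Kar D$ is therefore a retract of a top hom of $D$. So the top homs of $\Kar(h_mC)$ are $(m-n)$-truncated. By $(\mathrm{II}_n)$, the functor $\Kar C\to\Kar(h_mC)$ is $(m+1)$-surjective. Applying $h_m$ to it gives the first claim.

It follows that $h_mC$ is Karoubian if $C$ is. For the converse, $C\to\Kar C$ is a base change of $h_mC\to\Kar(h_mC)$ by Lemma \ref{lem:red}(2).
\end{proof}

\begin{rmk}\label{rmk:sharp}
By \cite{FH}, there is a small idempotent complete $1$-category $E$ of spaces such that $h_1E$ is not idempotent complete. Let $n\geq1$ and $C=\Kar(\sigma^{n-1}E)$. By Theorem \ref{thm:rz}(3), $E$ is an $(n-1)$-fold hom of $C$. So $h_1E$ is an $(n-1)$-fold hom of $h_nC$, and $h_nC$ is not Karoubian. Thus both claims of Corollary \ref{cor:trunc} fail for $m=n$.
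\end{rmk}

\section{Idempotents cube by cube}\label{sec:cells}

In this section we prove Theorem B. We first give a precise form to the cubical description of \cite[\S2.2]{GJF} and check that it presents $\Idem_n$. We then combine it with Theorem \ref{thm:main}. Corollary \ref{cor:filtered} will be needed in Theorem \ref{thm:hensel}.

Fix $n\geq1$. Let $\calM$ be Rezk's cartesian model category for $(n-1)$-categories \cite{Rez}. Its objects are the presheaves of sets on $\Theta_{n-1}\times\Delta$, and its cofibrations are the monomorphisms. Categories strictly enriched in $\calM$ form a model category presenting $\Cat_n$, in which the suspension of a monomorphism is a cofibration \cite{BR,Hau}.

\begin{Def}\label{def:cubes}
Choose a model $T\in\calM$ of $\Retr_{n-1}$ for which the inclusion $\{x,y\}\to T$ of the two marked objects is a monomorphism. Let $\partial(T^k)\subseteq T^k$ be the subobject where some coordinate is $x$ or $y$. For $k\geq-1$, let $\Idem_n^{(k)}$ be the universal $\calM$-category with one object $a$ and maps $c_j:T^j\to\End(a)$, for $0\leq j\leq k$, such that
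\begin{align*}
c_j(t_1,\dots,t_{i-1},x,t_{i+1},\dots,t_j)&=c_{i-1}(t_1,\dots,t_{i-1})\circ c_{j-i}(t_{i+1},\dots,t_j),\\
c_j(t_1,\dots,t_{i-1},y,t_{i+1},\dots,t_j)&=c_{j-1}(t_1,\dots,t_{i-1},t_{i+1},\dots,t_j).
\end{align*}
We use the same notation for the $n$-category that it presents.
\end{Def}

The map $c_j$ is the $j$-dimensional condensation cube. Although the relations are imposed strictly, the cubes also generate freely in the weak sense:

\begin{prop}\label{prop:cells}
For $k\geq0$, the square
\[\begin{tikzcd}\sigma\,\partial(T^k)\ar[r]\ar[d]&\sigma(T^k)\ar[d,"c_k"]\\ \Idem_n^{(k-1)}\ar[r]&\Idem_n^{(k)}\end{tikzcd}\]
is a pushout in $\Cat_n$. Moreover, $\varinjlim_k\Idem_n^{(k)}\simeq\Idem_n$.
\end{prop}
\begin{proof}
Form the pushout $\Phi(T)$ strictly. It is a pushout of cofibrant objects along a cofibration, so it presents $\Retr_n$. Its full subcategory on $a$ therefore presents $\Idem_n$.

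An $\calM$-category with a given set of objects is a presheaf of ordinary categories with that set of objects, and all the colimits in question are computed levelwise. Fix a level, and let $T^\circ=T\setminus\{x,y\}$ there. Then $\Phi(T)$ is the free category on $r$, $s$, and a set $T^\circ$ of loops at $b$. Cutting a loop at $a$ at each of its returns to $a$, we see that $\End(a)$ is the free monoid on the words
\[ s\,t_1\cdots t_j\,r\qquad(j\geq0,\ t_1,\dots,t_j\in T^\circ).\]

The same formula makes sense for all $t_i\in T$, with $x=rs$ and $y=\id_b$. It satisfies the relations of Definition \ref{def:cubes}, so it defines functors $\Idem_n^{(k)}\to\Phi(T)$. By those relations, the endomorphism monoid of $\Idem_n^{(k)}$ is generated by the elements $c_j(t)$ with $j\leq k$ and $t\in(T^\circ)^j$. These map to distinct free generators, so they generate freely.

Consequently the $\Idem_n^{(k)}$ form an increasing sequence of subcategories of $\Phi(T)$, whose union is the full subcategory on $a$. The map $c_k$ carries $\partial(T^k)$ into $\Idem_n^{(k-1)}$. It carries the complement $(T^\circ)^k$ bijectively onto the new generators. So the square is a strict pushout along a cofibration. By induction its objects are cofibrant, and hence both it and the union are homotopy colimits.
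\end{proof}

Call an $n$-category \emph{finite} if it lies in the closure of $\G_0,\dots,\G_n$ under finite colimits in $\Cat_n$.

\begin{thm}\label{thm:compact}
The $n$-category $\Idem_n^{(k)}$ is finite, and $\Idem_n^{(k)}\to\Idem_n$ is $(k+1)$-surjective. For $k\geq n+1$ this functor has a section. In particular, $\Idem_n$ is compact.
\end{thm}
\begin{proof}
Suspension preserves finiteness, since it preserves pushouts and $\sigma\emptyset$ is finite. So $\Retr_{n-1}$ is finite. By \eqref{eq:prod} and induction, each $\G_i\times\G_j$ is finite. So products preserve finiteness. The inclusion $\partial(T^j)\to T^j$ is the $j$-fold pushout-product of $\{x,y\}\to T$, and hence is a map of finite objects. By Proposition \ref{prop:cells}, $\Idem_n^{(k)}$ is finite.

The functor $\{x,y\}\to T$ is $0$-surjective. By Lemma \ref{lem:pp}, $\partial(T^j)\to T^j$ is $(j-1)$-surjective, so its suspension is $j$-surjective. By Proposition \ref{prop:cells}, $\Idem_n^{(k)}\to\Idem_n$ is a transfinite composite of cobase changes of these suspensions for $j\geq k+1$. So it is $(k+1)$-surjective. If $k\geq n+1$, then Theorem \ref{thm:main} lifts the identity of $\Idem_n$ along it.
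\end{proof}

\begin{rmk}
In particular $h_k\Idem_n^{(k)}\simeq h_k\Idem_n$ for $k\geq n$. So in an $(n,n)$-category, an $n$-idempotent is the same as a system of cubes of dimension at most $n$. In an arbitrary $n$-category $C$, a system of cubes of dimension at most $n+1$ defines an $n$-idempotent in $h_{n+1}C$. By Theorem A, this lifts to $C$, uniquely up to equivalence.
\end{rmk}

\begin{cor}\label{cor:filtered}
The functor $\Kar:\Cat_n\to\Cat_n$ preserves filtered colimits.
\end{cor}
\begin{proof}
By Theorem \ref{thm:rz}(2), the Karoubian $n$-categories are the objects local with respect to the maps $\sigma^j\Idem_{n-j}\to\sigma^j\Retr_{n-j}$, for $0\leq j<n$. The sources and targets of these maps are retracts of finite objects. So the local objects are closed under filtered colimits.
\end{proof}

\section{Henselian functors}\label{sec:hensel}

In this section we prove Theorem C. Theorem \ref{thm:main} does not apply directly, because a quotient map of ordinary rings only induces an $n$-surjective functor. We therefore study the reductions which remain reductions after applying $\Kar$. They have good closure properties (Lemma \ref{lem:hens}), and they include the universal square-zero extensions (Proposition \ref{prop:diag}).

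\subsection{Karoubi completion and base change}

\begin{Def}
A map of spaces is \emph{dense} if it is an equivalence. For $n\geq1$, a functor of $n$-categories is \emph{dense} if it is locally dense and every object of its target is an $n$-retract of an object in its image.
\end{Def}

\begin{lem}\label{lem:dense}
Let $f:C\to D$ be a functor of $n$-categories.
\begin{enumerate}
\item If $D$ is Karoubian, then $f$ is dense if and only if the induced functor $u:\Kar C\to D$ is an equivalence.
\item If $f$ is dense and $q:E\to D$ is a reduction, then $C\times_DE\to E$ is dense.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims are trivial for $n=0$, and we induct on $n$.

(1) The unit $\eta$ is dense by Theorem \ref{thm:rz}(3). Conversely, let $f$ be dense. Each $u_{\eta c,\eta c'}$ is an equivalence by induction. By Lemma \ref{lem:homs}, $u$ is locally $k$-surjective for every $k$, so it is fully faithful. It is essentially surjective by Lemma \ref{lem:image}.

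(2) The functor is locally dense by induction. Let $y\in E$, and choose an $n$-retraction from some $fc$ to $qy$. By the second map of Lemma \ref{lem:retr}, with $k=n$, it lifts to an $n$-retraction from some $x$ to $y$. As $x$ lies over $fc$, it is in the image of $C\times_DE$.
\end{proof}

\begin{Def}
A functor of $n$-categories is \emph{henselian} if it is a base change of a reduction between Karoubian $n$-categories.
\end{Def}

\begin{lem}\label{lem:hens}
A functor $p$ is henselian if and only if $p$ and $\Kar p$ are reductions, and in that case $p$ is the base change of $\Kar p$ along $\eta$. Henselian functors are closed under base change and composition. If $\cdots\to C_1\to C_0$ is a tower of henselian functors, then $\varprojlim C_i\to C_0$ is henselian.
\end{lem}
\begin{proof}
If $p$ and $\Kar p$ are reductions, then $p$ is the base change of $\Kar p$ by Lemma \ref{lem:red}(2).

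Conversely, let $p:C'\to C$ be the base change along $C\to D$ of a reduction $E\to D$ between Karoubian $n$-categories. The functor $C\to D$ factors through $\Kar C$, and Karoubian $n$-categories are closed under limits. So we may assume that $C\to D$ is $\eta$. By Lemma \ref{lem:dense}, $C'\to E$ is dense and $\Kar C'\simeq E$. Thus $\Kar p$ is the reduction $E\to D$.

Closure under base change holds by definition, and closure under composition follows from the criterion just proved. In a tower we have $C_i\simeq C_0\times_{\Kar C_0}\Kar C_i$ for each $i$. So $\varprojlim C_i\to C_0$ is a base change of $\varprojlim\Kar C_i\to\Kar C_0$. This is a functor between Karoubian $n$-categories, and it is a reduction by Observation \ref{obs:red}.
\end{proof}

\begin{prop}\label{prop:diag}
Let $q:K\to C$ be an $(n+2)$-surjective functor of $n$-categories, with a section $z$. Then the diagonal $C\to C\times_KC$ of $z$ is henselian.
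\end{prop}
\begin{proof}
By Theorem \ref{thm:main}, $\Kar q$ is $(n+2)$-surjective, so $K\simeq C\times_{\Kar C}\Kar K$. Hence our functor is a base change of the diagonal
\[\delta:\Kar C\to\Kar C\times_{\Kar K}\Kar C,\]
which is a functor between Karoubian $n$-categories. By Lemma \ref{lem:red}(3), $\Kar z$ is $(n+1)$-surjective. So is its base change, the first projection from the target of $\delta$. As $\delta$ is a section of this projection, Lemma \ref{lem:red}(3) shows that $\delta$ is a reduction.
\end{proof}

\subsection{Change of rings}

Fix $n\geq1$. In this subsection \emph{ring} means connective $\mathbb E_\infty$-ring. We write $P(R)=B^{n-1}\Free_R$, so that $n\Vect_R=\Kar P(R)$. Call a map of rings a \emph{radical surjection} if on $\pi_0$ it is surjective, with kernel contained in the Jacobson radical.

\begin{obs}\label{obs:rings}
For any map $R'\to R$, the functor $P(R')\to P(R)$ is $(n-1)$-surjective. On top homs it is given by finite powers of $\Omega^\infty R'\to\Omega^\infty R$. So it is $(n+d)$-surjective if the fiber of $R'\to R$ is $d$-connective, with $d\geq0$. It is a reduction if $R'\to R$ is a radical surjection, since invertibility of a matrix can be tested on $\pi_0$ modulo the radical.

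Suppose that two parallel sides of a pullback square of rings are radical surjections. Then $P$ preserves this pullback. Indeed, the comparison is a functor between reductions over a common base, and it is an equivalence on top, so Lemma \ref{lem:red}(2) applies. In the same way, $P$ preserves the limit $R$ of a tower of radical surjections $\cdots\to R_1\to R_0$ for which $R\to R_0$ is a radical surjection.

Finally, $P$ preserves filtered colimits, since $\Free_{(-)}$ and delooping do. So $R\mapsto n\Vect_R$ preserves filtered colimits by Corollary \ref{cor:filtered}.
\end{obs}

\begin{prop}\label{prop:rings}
The functor $P$ carries each of the following maps to a henselian functor:
\begin{enumerate}
\item a square-zero extension $R'\to R$ by a connective $R$-module $M$;
\item the map $R\to\pi_0R$, for any ring $R$;
\item the map $\widehat A=\varprojlim_jA/I^j\to A/I$, for an ideal $I$ in a discrete ring $A$.
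\end{enumerate}
\end{prop}
\begin{proof}
(1) The projection $R\oplus M[2]\to R$ from the trivial square-zero extension has a section, and its fiber is $2$-connective. So $P(R\oplus M[2])\to P(R)$ satisfies the hypotheses of Proposition \ref{prop:diag}. We have $R\times_{R\oplus M[2]}R\simeq R\oplus M[1]$, and the diagonal corresponds to the zero derivation $R\to R\oplus M[1]$. By Observation \ref{obs:rings}, it follows that $P(R)\to P(R\oplus M[1])$ is henselian. By definition $R'\to R$ is a base change of the zero derivation, and $P$ preserves this pullback too.

The maps $\tau_{\leq j+1}R\to\tau_{\leq j}R$ and $A/I^{j+1}\to A/I^j$ are square-zero extensions by connective modules \cite[Theorem 7.4.1.26, Corollary 7.4.1.28]{HA}. So (2) and (3) follow from (1), Observation \ref{obs:rings}, and Lemma \ref{lem:hens}.
\end{proof}

It remains to pass from complete rings to henselian pairs. We do so by the standard approximation argument, as in \cite[\S2.1]{BC}.

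\begin{thm}\label{thm:hensel}
Let $R$ be a ring, and let $I\subseteq\pi_0R$ be an ideal such that $(\pi_0R,I)$ is a henselian pair. Then $n\Vect_R\to n\Vect_{\pi_0R/I}$ is a reduction. In particular, it reflects invertibility in every dimension, and for $j<n$ it is bijective on equivalence classes of $j$-cells with given boundary.
\end{thm}
\begin{proof}
The last sentence follows from the preceding one by Lemma \ref{lem:red}(1), applied to $j$-fold homs. By Proposition \ref{prop:rings}(2) and Lemma \ref{lem:hens}, we may assume that $R=A$ is discrete. We use the following facts from commutative algebra \cite{Stacks}.
\begin{enumerate}
\item[(a)] Every henselian pair is a filtered colimit of henselizations of finitely generated $\mathbb Z$-algebras along ideals.
\item[(b)] For such a henselization $(A,I)$, the map $A\to\widehat A$ is a regular map of noetherian rings. By Popescu's theorem, $\widehat A$ is therefore a filtered colimit of smooth $A$-algebras.
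\item[(c)] If $(A,I)$ is henselian and $S$ is a smooth $A$-algebra, then every map of $A$-algebras $S\to A/I$ lifts to $A$.
\end{enumerate}
Reductions are closed under filtered colimits, and $n\Vect_{(-)}$ preserves filtered colimits. So by (a) we may assume that $(A,I)$ is as in (b).

Let $U\to V$ be one of the maps between compact objects listed in Observation \ref{obs:red}, and fix a square
\[\begin{tikzcd}U\ar[r]\ar[d]&n\Vect_A\ar[d]\\ V\ar[r]&n\Vect_{A/I}.\end{tikzcd}\]
For a factorization $A\to S\to A/I$, let $L(S)$ be the space of functors $V\to n\Vect_S$ under $U$ and over $n\Vect_{A/I}$. The functor $L$ preserves filtered colimits, because $U$ and $V$ are compact. By Proposition \ref{prop:rings}(3) and Lemma \ref{lem:hens}, $L(\widehat A)$ is nonempty. By (b), $L(S)$ is nonempty for some factorization in which $S$ is smooth over $A$. By (c), there is a map $S\to A$ under $A$ and over $A/I$. Hence $L(A)$ is nonempty, and the square has a lift.
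\end{proof}

\begin{rmk}
Let $\mathbf k$ be a perfect field of characteristic $p$. In the language of \cite{KZ1,KZ2}, a multifusion $n$-category $\mathcal F$ over $\mathbf k$ has separable delooping $\Kar(B\mathcal F)$. So $\mathcal F$ is the monoidal $n$-category of endomorphisms of a $1$-cell of $(n+2)\Vect_{\mathbf k}$, namely the one selecting the base point of the delooping. By Theorem \ref{thm:hensel}, the delooping and this $1$-cell lift to $W(\mathbf k)$, uniquely up to equivalence. The endomorphisms of the lifted $1$-cell form a monoidal $n$-category over $W(\mathbf k)$, with a monoidal reduction onto $\mathcal F$.
\end{rmk}

\end{document}
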